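\documentclass{amsart}
\usepackage{amsfonts, amsmath, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\numberwithin{equation}{section}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Homologies of Projective Planes of Order $2$ Modulo $4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Pi$ be a projective plane of order $n>2$, where $n\equiv 2\pmod 4$. We prove that $\Pi$ is not $(P,L)$-transitive for any point $P$ and line $L$, i.e., $\Pi$ is of Lenz--Barlotti class I.1. If $\Pi$ is self-dual, we show that it has no nontrivial homology at all. The first statement is deduced from a theorem on matrices: no generalized conference matrix of order $v\equiv 3\pmod 4$ exists over any nontrivial finite group.
\end{abstract}

\maketitle

\section{Introduction}

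Let $\Pi$ be a projective plane of finite order $n$, let $P$ be a point, and let $L$ be a line. The collineations that fix every point of $L$ and every line through $P$ form a group $\Gamma(P,L)$. Its elements are called {\em elations} if $P\in L$ and {\em homologies} if $P\notin L$. The order of $\Gamma(P,L)$ divides $n$ in the first case and $n-1$ in the second, and $\Pi$ is called {\em $(P,L)$-transitive} when it equals that number. The classification of Lenz and Barlotti \cite{Bar,Len} sorts planes by their sets of transitive pairs $(P,L)$, class I.1 being the one in which this set is empty. It is a long-standing problem whether the classes I.2, I.3, I.4 and II.2 contain finite planes; see \cite{Dem,Ghi-Jun}. The strongest results assume an abelian collineation group of order close to $n^2$. The most recent one, due to Low and Schmidt \cite{Low-Sch} and building on \cite{Jun-Res}, shows that a plane with an abelian collineation group of order $n(n-1)$ is Desarguesian.

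We are concerned with the orders $n\equiv 2\pmod 4$, $n>2$. The Bruck--Ryser theorem \cite{Bru-Rys} excludes those that are not sums of two squares, and $n=10$ was excluded by computer \cite{LTS}; this leaves $n=18,26,34,50,\dots$. In 1957 Hughes \cite{Hug57b} proved that the collineation group of a plane of such an order has odd order, which rules out transitive groups of elations. Class I.4 is also known to be impossible for these orders; see \cite{Ghi-Jun,Hug55}. There remain the classes I.2 and I.3, where the group need not be abelian and may have only $n-1$ elements. Our first theorem eliminates both, and thus completes the Lenz--Barlotti classification for $n\equiv 2\pmod 4$. The second one requires no transitivity.

\begin{thm}\label{T1.1}
Let $\Pi$ be a projective plane of order $n>2$, where $n\equiv 2\pmod 4$. Then $\Pi$ is not $(P,L)$-transitive for any point $P$ and line $L$.
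\end{thm}

\begin{thm}\label{T1.2}
Let $\Pi$ be a self-dual projective plane of order $n\equiv 2\pmod 4$. Then $\Pi$ has no homology other than the identity.
\end{thm}

Theorem~\ref{T1.1} comes from a statement about matrices. Let $G$ be a finite group and $\lambda\ge 1$. A {\em generalized conference matrix} of order $v$ and index $\lambda$ over $G$ is a $v\times v$ matrix $(c_{ij})$ with $c_{ii}=0$ and $c_{ij}\in G$ for $i\ne j$, such that for all $i\ne j$ the list
\begin{equation}\label{1.1}
c_{ik}c_{jk}^{-1},\qquad k\ne i,j,
\end{equation}
contains each element of $G$ exactly $\lambda$ times. In particular, $v=\lambda|G|+2$.

\begin{thm}\label{T1.3}
Let $G$ be a nontrivial finite group and $v\equiv 3\pmod 4$. Then there is no generalized conference matrix of order $v$ over $G$, whatever the index.
\end{thm}

To our knowledge, the only general obstruction previously available in this setting is the determinant test of Hughes \cite{Hug57a} and de Launey \cite{Lau}. It requires $n$, respectively $v-1$, to be a norm from a cyclotomic field. In Section~7 we give infinitely many parameters covered by Theorem~\ref{T1.3} that pass this test; a transitive homology group in a plane of order $50$ or $162$ passes it as well.

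All three theorems are proved by a parity count. A character of odd prime order $p$ turns the given structure into a matrix $B$ of odd size over $\mathbb Z[e^{2\pi i/p}]$, with $BB^*$ twice an odd multiple of the identity. Modulo a prime above $2$, the ranks of $B$ and $B^*$ add up to the size of $B$. If that prime is not fixed by complex conjugation, the two ranks need not be equal. We show that both are nevertheless even, by comparing them with ranks of alternating matrices. The symmetry needed for this comes from a rescaling of the rows in Theorem~\ref{T1.3} and from a polarity in Theorem~\ref{T1.2}.

Theorem~\ref{T1.3} is proved in Section~2. Section~3 attaches a matrix to a group of homologies, and Sections~4 and 5 use it to prove Theorems~\ref{T1.1} and \ref{T1.2}. Section~6 gives consequences for relative difference sets and sequences. Section~7 describes what the results leave open.

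\medskip
\noindent{\bf Remark.}
Two ingredients are classical. Lemma~\ref{L2.1} is the usual way of computing the rank of a design at a prime that divides its order exactly once \cite{Lan}; it underlies Wilbrink's theorem \cite{Wil} on abelian planar difference sets. The symmetric normal form of a conference matrix goes back to \cite{DGS}, and its extension to abelian groups is also known; see \cite[Chapter~10]{Ion-Shr}. We prove both in the form in which they are used.

\section{Proof of Theorem~\ref{T1.3}}

For an odd prime $p$, put $\zeta=e^{2\pi i/p}$ and fix a prime ideal $\mathfrak p$ of $\mathbb Z[\zeta]$ containing $2$. If $A$ is a matrix over $\mathbb Z[\zeta]$, we write $\overline A$ for its complex conjugate, $A^*$ for its conjugate transpose, and $\rk A$ for the rank of its reduction modulo $\mathfrak p$.

\begin{lem}\label{L2.1}
Let $A$ and $B$ be $N\times N$ matrices over $\mathbb Z[\zeta]$ such that $AB=nI$, where $n$ is an integer with $n\equiv 2\pmod 4$. Then $\rk A+\rk B=N$.
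\end{lem}

\begin{proof}
Let $R$ be the localization of $\mathbb Z[\zeta]$ at $\mathfrak p$. Since $2$ is unramified in $\mathbb Q(\zeta)$, the integer $n$ generates the maximal ideal of the discrete valuation ring $R$. Write $A$ in Smith normal form,
\[
A=U\diag(n^{e_1},\dots,n^{e_N})\,V,\qquad U,V\in\text{GL}_N(R),\quad e_i\ge 0.
\]
Then $VBU=\diag(n^{1-e_1},\dots,n^{1-e_N})$. This matrix has entries in $R$, so every $e_i$ is $0$ or $1$. Now $\rk A$ is the number of $i$ with $e_i=0$, and $\rk B$ is the number of $i$ with $e_i=1$.
\end{proof}

\begin{lem}\label{L2.2}
Let $B=(b_{ij})$ be a symmetric $N\times N$ matrix over $\mathbb Z[\zeta]$ such that $BB^*=nI$, where $n$ is an integer with $n\equiv 2\pmod 4$. Assume that for some $\epsilon\in\{0,1\}$,
\begin{equation}\label{2.1}
b_{11}=0\qquad\text{and}\qquad b_{ii}=\epsilon\, b_{1i}^2\quad\text{for}\ 1\le i\le N.
\end{equation}
Then $N$ is even.
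\end{lem}

\begin{proof}
Let $e=(1,0,\dots,0)^T$, and let $u=Be$ be the first column of $B$. By symmetry $e^TB=u^T$, so
\[
B':=B-\epsilon\, uu^T=(I-\epsilon\, ue^T)B.
\]
We have $\det(I-\epsilon\, ue^T)=1-\epsilon\, b_{11}=1$, hence $\rk B'=\rk B$. The matrix $B'$ is symmetric, and by \eqref{2.1} its diagonal is zero. As $\mathbb Z[\zeta]/\mathfrak p$ is a field of characteristic $2$, the reduction of $B'$ is alternating, and so has even rank. Thus $\rk B$ is even.

The matrix $B^*=\overline B$ is also symmetric and also satisfies \eqref{2.1}. Hence $\rk B^*$ is even too. By Lemma~\ref{L2.1}, $N=\rk B+\rk B^*$ is even.
\end{proof}

Only $\epsilon=0$ is needed in this section; $\epsilon=1$ will occur in Section~5.

\begin{proof}[Proof of Theorem~\ref{T1.3}]
Suppose that $(c_{ij})$ is a generalized conference matrix of order $v\equiv 3\pmod 4$ and index $\lambda$ over $G$. Since $\lambda|G|=v-2$, the order of $G$ is odd. Groups of odd order are solvable \cite{Fei-Tho}, and $G\ne 1$, so for some odd prime $p$ there is a homomorphism $\chi$ of $G$ onto $\langle\zeta\rangle$. Put $\chi(0)=0$, $a_{ij}=\chi(c_{ij})$, and $A=(a_{ij})$.

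For $i\ne j$, summing $\chi$ over the list \eqref{1.1} gives $\lambda\sum_{g\in G}\chi(g)=0$. Therefore
\begin{equation}\label{2.2}
AA^*=(v-1)I.
\end{equation}
Multiplying over the same list gives
\begin{equation}\label{2.3}
\prod_{k\ne i,j}\frac{a_{ik}}{a_{jk}}=\Bigl(\,\prod_{g\in G}\chi(g)\Bigr)^{\lambda}=1,
\end{equation}
because the nonidentity elements of $G$ fall into pairs $\{g,g^{-1}\}$. Let $r_i=\prod_{k\ne i}a_{ik}$, which is a power of $\zeta$. Then \eqref{2.3} reads
\[
\frac{r_i}{a_{ij}}=\frac{r_j}{a_{ji}}\qquad\text{for all}\ i\ne j.
\]
Hence $B=\diag(r_1^{-1},\dots,r_v^{-1})A$ is a symmetric matrix over $\mathbb Z[\zeta]$ with zero diagonal, and $BB^*=(v-1)I$ by \eqref{2.2}. Since $v-1\equiv 2\pmod 4$, Lemma~\ref{L2.2} with $\epsilon=0$ shows that $v$ is even, a contradiction.
\end{proof}

\section{The Matrix of a Group of Homologies}

In this section $\Pi$ is a plane of any finite order $n$, $P\notin L$, and $H$ is a subgroup of $\Gamma(P,L)$. The construction below is standard; for $|H|=n-1$ see \cite{Jun}.

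Let $X$ be the set of points other than $P$ that are not on $L$, and let $Y$ be the set of lines other than $L$ that do not pass through $P$. Then $|X|=|Y|=n^2-1$. A nonidentity element of $H$ fixes no point of $X$ and no line of $Y$ \cite[Chapter~IV]{Hug-Pip}. So $H$ has
\[
N=\frac{n^2-1}{|H|}
\]
orbits on each of $X$ and $Y$, all of them regular. Choose orbit representatives $x_1,\dots,x_N\in X$ and $l_1,\dots,l_N\in Y$, and let $Q_i$ be the point $l_i\cap L$.

The orbit $Hx_j$ lies on the line $Px_j$, which meets $l_i$ in one point. Hence at most one $g\in H$ satisfies $gx_j\in l_i$. Define
\begin{equation}\label{3.1}
c_{ij}=
\begin{cases}
g&\text{if}\ g\in H\ \text{and}\ gx_j\in l_i,\\
0&\text{if}\ Hx_j\cap l_i=\emptyset.
\end{cases}
\end{equation}

\begin{lem}\label{L3.1}
In the group ring $\mathbb Z[H]$, with the convention $0^{-1}=0$, we have
\[
\sum_{k=1}^N c_{ik}c_{jk}^{-1}=
\begin{cases}
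n&\text{if}\ i=j,\\
0&\text{if}\ i\ne j\ \text{and}\ Q_i=Q_j,\\
\sum_{h\in H}h&\text{if}\ Q_i\ne Q_j.
\end{cases}
\]
\end{lem}

\begin{proof}
Let $h\in H$. Each point of $X$ is uniquely of the form $gx_k$ with $g\in H$. It lies on $l_i$ if and only if $g=c_{ik}$, and it lies on $hl_j$ if and only if $h^{-1}g=c_{jk}$. So the coefficient of $h$ in the sum equals $|l_i\cap hl_j\cap X|$.

The line $hl_j$ belongs to $Y$ and meets $L$ in $Q_j$. If $Q_i\ne Q_j$, then $l_i$ and $hl_j$ meet in exactly one point, and that point is in $X$. If $Q_i=Q_j$, they have no common point in $X$ unless they coincide. They coincide only when $i=j$ and $h=1$, and then they share $n$ points of $X$.
\end{proof}

If $H$ has odd prime order $p$, we fix an isomorphism $\chi:H\to\langle\zeta\rangle$ and put $\chi(0)=0$. Applying $\chi$ to Lemma~\ref{L3.1}, we obtain
\begin{equation}\label{3.2}
BB^*=nI,\qquad\text{where}\ B=(b_{ij})=\bigl(\chi(c_{ij})\bigr).
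\end{equation}
When $n$ is even, the size $N$ of $B$ is odd.

\section{Proof of Theorem~\ref{T1.1}}

We use the theorem of Hughes mentioned in the introduction in the following form; see also \cite[Chapter~XIII]{Hug-Pip}.

\begin{thm}[Hughes \cite{Hug57b}]\label{T4.1}
If a projective plane has order $n>2$ with $n\equiv 2\pmod 4$, then its collineation group has odd order.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{T1.1}]
Suppose that $\Pi$ is $(P,L)$-transitive, and put $H=\Gamma(P,L)$.

\medskip
{\bf Case 1.} Assume $P\in L$. Then $|H|=n$ is even, contrary to Theorem~\ref{T4.1}.

\medskip
{\bf Case 2.} Assume $P\notin L$. Then $|H|=n-1>1$, and $N=n+1$ in the notation of Section~3. For each point $Q\in L$, the $n-1$ points of $X$ on $PQ$ form one orbit of $H$, and so do the $n-1$ lines of $Y$ through $Q$. Thus $Q_1,\dots,Q_{n+1}$ are the distinct points of $L$, and we may number the representatives so that $x_j\in PQ_j$.

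We have $c_{ij}=0$ exactly when $l_i$ meets $PQ_j$ outside $X$. Since $P\notin l_i$, this means $Q_j\in l_i$, i.e., $i=j$. By Lemma~\ref{L3.1}, $(c_{ij})$ is therefore a generalized conference matrix of index $1$ over $H$. Its order is $n+1\equiv 3\pmod 4$, contrary to Theorem~\ref{T1.3}.
\end{proof}

\section{Proof of Theorem~\ref{T1.2}}

A {\em correlation} of $\Pi$ is an isomorphism of $\Pi$ onto its dual, and a {\em polarity} is a correlation of order $2$. For a polarity $\pi$ and points $x,y$, we have $x\in\pi y$ if and only if $y\in\pi x$. A point $x$ is {\em absolute} if $x\in\pi x$. The following theorem applies to our planes, since an integer $n\equiv 2\pmod 4$ is not a square.

\begin{thm}[Baer \cite{Bae}]\label{T5.1}
Let $\pi$ be a polarity of a projective plane whose order is even and not a square. Then the absolute points of $\pi$ are precisely the points of one line.
\end{thm}

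We first treat a center and an axis that correspond under a polarity.

\begin{lem}\label{L5.2}
Let $\Pi$ have order $n\equiv 2\pmod 4$, let $P\notin L$, and let $\pi$ be a polarity with $\pi P=L$. Then $\Gamma(P,L)$ is trivial.
\end{lem}

\begin{proof}
Suppose not. The group $\Gamma(P,L)$ has odd order and is normalized by $\pi$. If $\pi$ does not commute with some $g\in\Gamma(P,L)$, then $g^{-1}\pi g\pi$ is a nonidentity element of $\Gamma(P,L)$ that is inverted by $\pi$. So in any case $\Gamma(P,L)$ has a subgroup $H$ of odd prime order $p$ that is either centralized or inverted by $\pi$.

We apply Section~3 to $H$. The polarity maps $X$ onto $Y$, and orbits of $H$ onto orbits of $H$. Hence, whatever the choice of $x_1,\dots,x_N$, we may take $l_i=\pi x_i$. Let $B$ be the matrix in \eqref{3.2}, and recall that $N$ is odd.

\medskip
{\bf Case 1.} Assume $\pi g=g\pi$ for all $g\in H$. Then
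\[
gx_j\in l_i\iff x_i\in \pi gx_j=gl_j\iff g^{-1}x_i\in l_j.
\]
So $B^*=B$, and Lemma~\ref{L2.1} gives $N=2\rk B$, a contradiction.

\medskip
{\bf Case 2.} Assume $\pi g=g^{-1}\pi$ for all $g\in H$. Then
\[
gx_j\in l_i\iff x_i\in \pi gx_j=g^{-1}l_j\iff gx_i\in l_j,
\]
so $B$ is symmetric. Let $M$ be the line of absolute points given by Theorem~\ref{T5.1}. For $g\in H$ we have
\begin{equation}\label{5.1}
gx_i\in M\iff gx_i\in\pi gx_i=g^{-1}l_i\iff g^2x_i\in l_i.
\end{equation}
Note that $g\mapsto g^2$ permutes $H$.

If $M=L$, then $M$ contains no point of $X$, and \eqref{5.1} gives $b_{ii}=0$ for all $i$. So \eqref{2.1} holds with $\epsilon=0$.

Now let $M\ne L$. Since $P$ is not absolute, $M\in Y$, and we may choose $x_1=\pi M$. Then $l_1=M$, and \eqref{5.1} gives $b_{ii}=b_{1i}^2$ for all $i$. In particular, $b_{11}\in\{0,1\}$. Suppose $b_{11}=1$, i.e., $x_1\in M$, and take another point $y\in M$. The line $\pi y$ contains $y$, which is absolute, and it contains $x_1$, because $y\in\pi x_1$. Then $\pi y=M=\pi x_1$, which is impossible. Hence $b_{11}=0$, and \eqref{2.1} holds with $\epsilon=1$.

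In both situations Lemma~\ref{L2.2} shows that $N$ is even, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1.2}]
Suppose that $\Pi$ has a nonidentity homology. Then it has one of prime order $p$, where $p\mid n-1$. In particular, $p$ is odd and $n>2$.

\medskip
$1^\circ$ We have $p\ne 3$. Indeed, for $p=3$ the ideal $\mathfrak p=2\mathbb Z[\zeta]$ is fixed by complex conjugation. The matrix $B$ in \eqref{3.2} then satisfies $\rk B^*=\rk B$, and Lemma~\ref{L2.1} makes the odd number $N$ equal to $2\rk B$.

\medskip
$2^\circ$ Let $\Gamma$ be the collineation group of $\Pi$, and let $S$ be a Sylow $p$-subgroup of $\Gamma$ that contains a nonidentity homology. We show that some polarity $\pi$ normalizes $S$. Since $\Pi$ is self-dual, $\Gamma$ has index $2$ in the group $\widetilde\Gamma$ of all collineations and correlations. By the Frattini argument, $\widetilde\Gamma=\Gamma\, N_{\widetilde\Gamma}(S)$. So $N_{\widetilde\Gamma}(S)$ has even order and contains an involution $\pi$. By Theorem~\ref{T4.1}, $\pi\notin\Gamma$, i.e., $\pi$ is a polarity.

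\medskip
$3^\circ$ The group $S$ fixes three noncollinear points. The number of points of $\Pi$ is $n^2+n+1\equiv 3\not\equiv 0\pmod p$, so $S$ fixes a point $P_1$. Since $n+1\equiv 2\pmod p$, it fixes at least two lines through $P_1$, and on each of them it fixes a further point. Call these points $P_2$ and $P_3$, and let $L_i$ be the side of the triangle $P_1P_2P_3$ opposite to $P_i$.

Let $\mathcal A$ be the set of center-axis pairs of the nonidentity homologies in $S$; it is not empty. Such a homology fixes only its center and the points of its axis. Hence one vertex of the triangle is its center and the other two lie on its axis. Therefore
\[
\mathcal A\subset\{(P_1,L_1),\,(P_2,L_2),\,(P_3,L_3)\}.
\]

\medskip
$4^\circ$ We have $\pi\,\Gamma(P,L)\,\pi=\Gamma(\pi L,\pi P)$ for every pair $(P,L)$. Since $\pi$ normalizes $S$, the map $(P,L)\mapsto(\pi L,\pi P)$ permutes $\mathcal A$. Its square is the identity, and by Lemma~\ref{L5.2} it has no fixed point in $\mathcal A$. So $|\mathcal A|=2$, and after renumbering,
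\[
\mathcal A=\{(P_1,L_1),\,(P_2,L_2)\},\qquad \pi P_1=L_2,\qquad \pi P_2=L_1.
\]
As $P_1\in L_2$ and $P_2\in L_1$, both $P_1$ and $P_2$ are absolute. By Theorem~\ref{T5.1}, every point of $L_3=P_1P_2$ is absolute. Moreover, $\pi L_3=L_2\cap L_1=P_3$. It follows that
\begin{equation}\label{5.2}
\pi x=xP_3\qquad\text{for all}\ x\in L_3.
\end{equation}

Take $g\in S\cap\Gamma(P_1,L_1)$ with $g\ne 1$. It fixes $P_3$ and $L_3$, so by \eqref{5.2},
\[
g\pi x=(gx)P_3=\pi gx\qquad\text{for all}\ x\in L_3.
\]
Hence the element $g^{-1}\pi g\pi$ of $S$ fixes every point of $L_3$. It also fixes $P_3$, so it belongs to $\Gamma(P_3,L_3)$. It is not the identity, because the homologies $g$ and $\pi g\pi$ have the different centers $P_1$ and $P_2$. Thus $(P_3,L_3)\in\mathcal A$, a contradiction.
\end{proof}

\section{Relative Difference Sets}

Let $K$ be a group of order $vm$ with a normal subgroup $G$ of order $m$. A $k$-subset $D\subset K$ is a {\em $(v,m,k,\lambda)$ difference set relative to $G$} if the quotients $d_1d_2^{-1}$ of distinct elements of $D$ cover each element of $K\setminus G$ exactly $\lambda$ times and no element of $G$. Those with parameters $(n+1,n-1,n,1)$ are the {\em affine difference sets} of order $n$.

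\begin{cor}\label{C6.1}
Let $n\equiv 2\pmod 4$, $m>1$ and $\lambda\ge 1$. Then no group contains an $(n+1,m,n,\lambda)$ difference set relative to a normal subgroup.
\end{cor}

\begin{proof}
Suppose that $D$ is one, with $K$ and $G$ as above. It meets each coset of $G$ at most once, so it misses exactly one coset. After a right translation we may assume that this coset is $G$. Let $t_1,\dots,t_{n+1}$ be coset representatives. Put $c_{ii}=0$, and for $i\ne j$ let $c_{ij}$ be the unique element of $G\cap t_iDt_j^{-1}$.

Fix $i\ne j$. The map
\[
k\longmapsto(d_1,d_2)=(t_i^{-1}c_{ik}t_k,\ t_j^{-1}c_{jk}t_k)
\]
is a bijection from the indices $k\ne i,j$ onto the pairs $(d_1,d_2)\in D\times D$ with $d_1d_2^{-1}\in t_i^{-1}Gt_j$, and $c_{ik}c_{jk}^{-1}=t_id_1d_2^{-1}t_j^{-1}$. Hence \eqref{1.1} contains each element of $G$ exactly $\lambda$ times, contrary to Theorem~\ref{T1.3}.
\end{proof}

For abelian $K$ and $\lambda=1$, Corollary~\ref{C6.1} is contained in the work of Arasu and Jungnickel \cite{Ara-Jun}.

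Let $p$ be a prime. An {\em almost $p$-ary perfect sequence} of period $v$ has one term $0$ and $v-1$ terms that are $p$th roots of unity in each period, and all its out-of-phase periodic autocorrelations vanish. A vanishing sum of $p$th roots of unity contains each of them equally often. So the shifts of such a sequence, suitably ordered, form a generalized conference matrix over the group of order $p$, and Theorem~\ref{T1.3} gives the following.

\begin{cor}\label{C6.2}
For every prime $p$, there is no almost $p$-ary perfect sequence of period $v\equiv 3\pmod 4$.
\end{cor}

Particular periods of this form, $51$ and $95$ among them, were excluded in \cite{CTZ,OYY}.

\section{The Determinant Test and Some Questions}

Taking determinants in \eqref{2.2} or \eqref{3.2}, where the size of the matrix is odd, shows that $v-1$, respectively $n$, has the form $\alpha\overline\alpha$ with $\alpha\in\mathbb Q(\zeta)$. This is the test referred to in the introduction. It cannot detect the factor $2$ when $p=7$ or $23$, since
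\[
2=\Bigl|\frac{1+\sqrt{-7}}2\Bigr|^2=\Bigl|\frac{3+\sqrt{-23}}4\Bigr|^2.
\]
For example, let $s$ be odd with $s\equiv\pm2\pmod 7$, and put $v=2s^2+1$. Then $7\mid v-2$, and the test allows a generalized conference matrix of order $v$ over the group of order $7$. Theorem~\ref{T1.3} excludes all of these. Likewise, the orders
\[
n=50=7^2+1^2,\qquad n=162=9^2+9^2
\]
satisfy the Bruck--Ryser condition, and they pass the test for every prime divisor of $n-1=7^2$ and $n-1=7\cdot 23$, respectively.

The congruence in Theorem~\ref{T1.3} is the only possible one modulo $4$: by the construction in Section~4, the Desarguesian planes of orders $3$, $4$ and $5$ give generalized conference matrices of orders $4$, $5$ and $6$.

Our results do not decide whether a plane of order $n\equiv 2\pmod 4$, $n>2$, exists, nor whether the classes I.2 and I.3 contain planes of other orders. When $4\mid n$, the Smith normal form in Lemma~\ref{L2.1} may have entries that are counted by neither rank, and the parity argument gives no contradiction. We end with two questions.

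\medskip
\noindent{\bf Question 1.} Does Theorem~\ref{T1.2} remain true without the assumption that $\Pi$ is self-dual?

\medskip
\noindent{\bf Question 2.} Is there a $(P,L)$-transitive plane of order $n\equiv 4\pmod 8$ with $n>4$?

\end{document}
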